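# SCALAR CURVATURE, THE RATE OF METRIC DEGENERATION, AND THE SPHERE CONJECTURE ON 3-MANIFOLDS.

Claude

*Autonomous unpublished manuscript*

## CONTENTS

0. Introduction
1. Background
2. Estimates on the Potential
3. Asymptotically Flat Ends
4. Comparison Metrics
5. The Rate of Degeneration

## 0. INTRODUCTION.

Let $M$ be a closed, connected, oriented 3-manifold. We study how the topology of $M$ forces an optimal family of metrics on $M$ to degenerate. Write $R$, $r$, $s$ and $z$ for the full, Ricci, scalar and trace-free Ricci curvatures, and $s^-=\min(s,0)$. In [An1], Anderson considered the functionals

$$\mathcal Z^2=\int|z|^2,\qquad \mathcal S^2_-=\Big(\mathrm{vol}^{1/3}\int (s^-)^2\Big)^{1/2},\qquad I_\varepsilon^-=\varepsilon\,\mathrm{vol}^{1/3}\mathcal Z^2+\mathcal S^2_- . \tag{0.1}$$

On graph manifolds all of these have infimum 0, so we assume throughout that $M$ is not a graph manifold. Then $\inf\mathcal S^2_-=|\sigma(M)|$, where $\sigma(M)<0$ is the Sigma constant. The infimum of $I_\varepsilon^-$ is realized by a complete unit volume manifold $(\Omega_\varepsilon,g_\varepsilon)$, called a minimizing pair.

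The pairs *degenerate* if $\mathcal Z^2(g_\varepsilon)\to\infty$ as $\varepsilon\to0$. In that case, Theorem B of [An1] produces points $y_\varepsilon$ at which the metrics $\rho(y_\varepsilon)^{-2}g_\varepsilon$ subconverge, where $\rho$ is the $L^2$ curvature radius. The limit $(N,g)$ is a complete non-flat $\mathcal Z_c^2$ *solution*. This means that

$$\alpha\nabla\mathcal Z^2+L^*\tau=0,\qquad \Delta\omega=-\tfrac{\alpha}{4}|z|^2,\qquad \omega=\tau+\tfrac{\alpha}{12}s, \tag{0.2}$$

where $\alpha>0$, $L^*\tau=D^2\tau-\Delta\tau\cdot g-\tau r$, $\tau\le0\le s$ and $s\tau=0$. An end of $N$ is *asymptotically flat* if it has a chart $\mathbb R^3\setminus B$ in which

$$g_{ij}=\Big(1+\frac{2m}{|x|}\Big)\delta_{ij}+O(|x|^{-2}),\qquad m>0, \tag{0.3}$$

with the corresponding decay of the derivatives of the remainder.

Theorem B does not say which manifolds degenerate, nor what $N$ looks like at infinity. Anderson's **Sphere conjecture** [An2, §0] asserts that if every sequence of minimizing pairs degenerates, then some blow-up limit has an asymptotically flat end. Theorem C of [An1] gives such ends if $\omega$ has compact level sets and is bounded above by a negative constant near infinity. Another criterion is given in [An2, Prop. 4.1]. These hypotheses were not verified for actual limits, and non-compact level sets are identified in [An3, Rmk. 1.6] as the main obstacle.

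Our main result proves the Sphere conjecture, and determines exactly when and how fast degeneration occurs. The theorems are lettered so as not to clash with those of [An1]. The notation $a\sim b$ means that $a/b$ lies between positive constants depending only on $M$.

**Theorem D.** *Let $M$ be as above.*

**(I).** *If $M$ is hyperbolic, or if no prime factor of $M$ is a closed hyperbolic manifold, then $\inf I_\varepsilon^-=|\sigma(M)|$ and $\mathcal Z^2(g_\varepsilon)=0$ for all $\varepsilon>0$.*

**(II).** *In the remaining case, $M=M_1\#M_2$ with $M_1$ closed hyperbolic and $M_2\neq S^3$. Then every minimizing pair with $\varepsilon$ small satisfies*

$$\inf I_\varepsilon^--|\sigma(M)|\sim\varepsilon^{1/2},\qquad \mathcal Z^2(g_\varepsilon)\sim\varepsilon^{-1/2},\qquad \inf_{\Omega_\varepsilon}\rho\sim\varepsilon^{1/2}. \tag{0.4}$$

**(III).** *In case (II), let $\varepsilon=\varepsilon_i\to0$, and let $y_\varepsilon$ be any base points for which $\rho(y_\varepsilon)/\inf\rho$ is bounded. Then $(\Omega_\varepsilon,\rho(y_\varepsilon)^{-2}g_\varepsilon,y_\varepsilon)$ subconverges to a complete non-flat $\mathcal Z_c^2$ solution. Every such limit satisfies the hypotheses of Theorem E below. In particular, it has $\int_N|z|^2<\infty$, and it has an asymptotically flat end.*

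The ends come from the next result. It assumes nothing about the topology of $N$, its volume growth, or the compactness of the levels of $\omega$.

**Theorem E.** *Let $(N,g,\omega)$ be a complete, connected, oriented, non-flat $\mathcal Z_c^2$ solution of bounded curvature, with $\omega_*=\inf\omega\in(-\infty,0)$. Suppose that for some $C<\infty$ and all small $t>0$,*

$$\int_N|z|^2<\infty,\qquad \int_{\{\omega<\omega_*+t\}}|\nabla\omega|^2\le Ct. \tag{0.5}$$

*Then $N$ has asymptotically flat ends $E_1,\dots,E_q$, $1\le q<\infty$, with masses $m_j>0$, on which*

$$\omega=\omega_*+\frac{m_j|\omega_*|}{|x|}+O(|x|^{-2}). \tag{0.6}$$

*Outside these ends, $\omega$ is bounded away from $\omega_*$.*

Theorem E is independent of the Ricci flow. Theorem D uses Perelman's work, and so is not a new proof of geometrization. We do not treat limits at slower blow-up rates, should any exist, which the paraphrase of the conjecture in [An3, Rmk. 1.6] would include. Nor do we treat ends on which $\omega$ stays away from $\omega_*$.

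The upper bounds in the first two relations of (0.4) are essentially due to Anderson. He observes in [An3, §0] that a bound of this strength follows from geometrization and the models of [An1, §6]. He also remarks there that such a bound would simplify his proof of geometrization for $\sigma$-tame manifolds, and states that a sum of two hyperbolic manifolds degenerates. The maximal curvature scale and the non-collapse of blow-ups are taken from [An1].

There are two main new points. The first is a pointwise lower bound for $\omega-\omega_*$, Proposition 2.3. It forces a blow-up at the scale $\varepsilon^{1/2}$, and it lets $(\omega-\omega_*)^{-1}$ serve as a regularity scale. The second is a logarithmic convexity estimate, Proposition 3.4, which is valid for non-compact level sets and prevents collapse at infinity.

The level set method used here goes back to Israel [Is], Colding [Co], Stern [St] and Munteanu-Wang [MW]. The separate treatment of spherical levels is modelled on work on Ricci pinching [HK], [BMOP]. A subharmonic weight is used to absorb Ricci curvature in a related way in [Ca].

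## 1. Background.

Minimizing pairs are always those constructed in [An1, §3]. Put $\sigma=\mathcal S_-^2(g_\varepsilon)$, $\tau=s^-/\sigma$ and $T=(1+2\varepsilon\mathcal Z^2(g_\varepsilon)/\sigma)^{1/2}$. We use the following facts.

**(B1).** [An1, Thms. 3.3, 3.9, (3.4), (3.5), (3.43)]. The metric $g_\varepsilon$ is complete, of bounded curvature, locally $L^{3,p}$, and smooth where $s<0$. We have $|\tau|\le T$, and $\sigma\to|\sigma(M)|$, $T\to1$ as $\varepsilon\to0$. The Euler-Lagrange equations are

$$\varepsilon\nabla\mathcal Z^2+L^*\tau+\chi g=0,\qquad \Delta\big(\tau+\tfrac{\varepsilon}{12}s\big)=-\tfrac{\varepsilon}{4}|z|^2+\tfrac{\sigma}{8}(T^2-\tau^2),$$

for a function $\chi$. The trace-free part of $\nabla\mathcal Z^2$ is $D^*Dz+\frac13\mathring D^2s+R*z$. Here $\mathring D^2$ is the trace-free Hessian and $*$ denotes a contraction.

**(B2).** [An1, Lemma 3.8, Thm. 3.9 ff.]. On compact sets, $g_\varepsilon$ is a weak $L^{2,2}$ limit of unit volume metrics $g_j$ on $M$ with $\mathcal S^2_-(g_j)\to\sigma$. In particular $\sigma\ge|\sigma(M)|$.

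Consequently, any compact domain in $\Omega_\varepsilon$ embeds isometrically in a metric on $M$ with volume at most $1+\delta$ and $\int(s^-)^2\le\sigma^2+\delta$, for any $\delta>0$. Indeed, for a cutoff $\phi$, the scalar curvature of $\phi g_\varepsilon+(1-\phi)g_j$ is $\phi s_{g_\varepsilon}+(1-\phi)s_{g_j}+o(1)$ in $L^2$. The claim then follows from convexity and weak lower semicontinuity.

**(B3).** [An1, Rmk. 4.3, Cor. 5.2]. Let $\ell=(\sup_{\Omega_\varepsilon}|R|)^{-1/2}$. Then $\ell\sim\inf\rho$ and $\ell\ge c\,\varepsilon^{1/2}$. Also $\ell\le C$, since $\sup|s|\ge\sigma$.

**(B4).** [An1, §4.2, Thm. 5.1(I), Cor. 5.6]. Suppose $\rho(y_\varepsilon)/\varepsilon^{1/2}$ is bounded. Suppose also that for each $L$, one has $\rho\ge\rho(y_\varepsilon)/2$ on $B_{y_\varepsilon}(L\rho(y_\varepsilon))$ when $\varepsilon$ is small. Then the blow-ups at $y_\varepsilon$ do not collapse. They subconverge in $C^2_{loc}$, and their potentials $\omega$ in $C^1_{loc}$, to a complete non-flat $\mathcal Z_c^2$ solution of bounded curvature with $\tau\not\equiv0$.

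**(B5).** [P], c.f. [KL, §93] and [An4, §2]. Every closed oriented 3-manifold $M'$ has a geometric decomposition, and

$$\inf\mathcal S^2_-=6\,V(M')^{2/3}, \tag{1.1}$$

where $V(M')$ is the total volume of the hyperbolic pieces of its prime factors. Graph manifolds are exactly those with $V=0$. Volumes of complete hyperbolic 3-manifolds have a positive lower bound.

Graph manifolds may be glued along compressible tori. With this convention they are closed under connected sum, c.f. [So].

## 2. Estimates on the Potential.

We treat minimizing pairs and their limits together. On a minimizing pair put $v=-\tau/T$, $\alpha=\varepsilon/T$ and $\kappa=\sigma T$. On a solution as in Theorem E put $v=\tau/\omega_*$ and $\kappa=0$, and replace $\alpha$ by $\alpha/|\omega_*|$. In both cases $0\le v\le1$. On $\{v>0\}$,

$$\alpha(D^*Dz+R*z)+vz=\big(1+\tfrac{\alpha\kappa}{3}\big)\mathring D^2v,\qquad s=-\kappa v. \tag{2.1}$$

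On the whole manifold, the function $u=v-\alpha s/12$ satisfies

$$\Delta u=\tfrac{\alpha}{4}|z|^2-\tfrac{\kappa}{8}(1-v^2),\qquad \max(u,0)=\big(1+\tfrac{\alpha\kappa}{12}\big)v. \tag{2.2}$$

Replacing $g$ by $\lambda^{-2}g$ replaces $(\alpha,\kappa)$ by $(\lambda^{-2}\alpha,\lambda^2\kappa)$. Set

$$w=1-v,\qquad \varphi=-\log v .$$

Local estimates are made after pulling back by the exponential map, so they need no injectivity radius bound. The first two lemmas are versions of [An1, Thm. 4.2, Lemma 7.2]. We give proofs because the dependence on $w$ matters.

**Lemma 2.1.** *Suppose that $v\ge\frac12$ and $\varrho^2|R|\le\Lambda$ on $B_x(\varrho)$, and that $\alpha\le\Lambda\varrho^2$. Then at $x$, for all $k\ge0$,*

$$\varrho^k|D^kw|+\varrho^{k+2}|D^kz|\le C(k,\Lambda)\,\big(w+\alpha\varrho^{-2}\big). \tag{2.3}$$

*Proof.* Scale so that $\varrho=1$. Then $\kappa$ is bounded, by (2.1). If a tensor $\xi$ satisfies $\alpha D^*D\xi+v\xi=f$, then for $p>3$, with the norms on the left taken on a smaller ball,

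$$\sqrt\alpha\,\|D\xi\|_p\le C(\|f\|_p+\|\xi\|_p),\qquad \|\xi\|_p\le C(\|f\|_p+\sqrt\alpha\,\|\xi\|_p). \tag{2.4}$$

The first is the interior $L^p$ estimate, summed over balls of radius $c\sqrt\alpha$. The second follows by pairing with $\phi^p|\xi|^{p-2}\xi$, for a cutoff $\phi$, and using $v\ge\frac12$.

We claim that $D^jz$, $j\le k$, and $D^jv$, $j\le k+2$, are locally bounded in every $L^p$, $p<\infty$. For $k=0$ this follows from (2.2). Assume it for $k$. Differentiating (2.1) $k$ times, the first estimate in (2.4) bounds $\sqrt\alpha D^{k+1}z$. Then (2.2) bounds $\Delta D^{k+1}v$, and hence $D^{k+3}v$. Differentiating (2.1) once more, the second estimate in (2.4) bounds $D^{k+1}z$. This proves the claim, so all derivatives are bounded.

Now (2.2) reads $\Delta w-aw=O(\alpha)$ in every $C^k$, with $a$ smooth and bounded. Since $w\ge0$, the Harnack and Schauder estimates give (2.3) for $w$. Finally, (2.1) gives $vz=-\mathring D^2w+O(\alpha)$ in every $C^k$. ∎

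For the rest of this section assume, after scaling, that

$$|R|\le1,\qquad \alpha\le\Lambda,\qquad\kappa\le\Lambda . \tag{2.5}$$

Constants depend only on $\Lambda$. By (2.2), $u$ and $\Delta u$ are bounded, so $|\nabla v|\le|\nabla u|\le C$.

**Lemma 2.2.** *There is $\eta\in(0,\frac14)$ such that the distance $d\in[0,\infty]$ to $\{w\ge\eta\}$ satisfies*

$$|R|\le C\big((1+d)^{-2}+\kappa\big).$$

*Proof.* Otherwise there is a sequence of solutions, with $\eta_i\to0$, and points at which $|R|d^2\to\infty$ and $\kappa/|R|\to0$. Point picking gives $x_i$, with $Q_i=|R|(x_i)$ and $\kappa_i/Q_i\to0$, such that $|R|\le4Q_i$ and $w<\eta_i$ on $B_{x_i}(Q_i^{-1/2})$.

Rescale these balls to radius 1. Since $Q_i\le1$, we still have $\alpha\le\Lambda$. Lemma 2.1 gives a smooth local limit with $v=1$, $s=0$, and $|R|=1$ at the center. But $z=0$ on the limit, by (2.2) if $\lim\alpha>0$ and by (2.1) if $\lim\alpha=0$. ∎

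Thus Lemma 2.1 applies at every point of $\{w\le\eta\}$, with any radius between a small constant and

$$\varrho=c\min(1+d,\kappa^{-1/2}). \tag{2.6}$$

**Proposition 2.3.** *Wherever $d<\infty$,*

$$w\ge \frac{c}{1+d}\,e^{-C\sqrt\kappa\,d}. \tag{2.7}$$

*Proof.* On $\{w\le\eta\}$ consider the metric $\tilde g=v^2g$, as in [An1, (7.28)]. With $y=vz-\mathring D^2v$, we have

$$\tilde r=2\,d\varphi\otimes d\varphi+\frac yv+\Big(\frac s3-\frac{4\Delta v}{3v}\Big)g,\qquad \tilde\Delta\varphi=-v^{-3}\Delta v\le C_1\kappa\varphi . \tag{2.8}$$

Let $\tilde d$ be the $\tilde g$-distance to $\{w=\eta\}$, so that $\frac34d\le\tilde d\le d$. By (2.1)-(2.3), $|y|+|\Delta v|\le C(\alpha\varrho^{-4}+\kappa)$, with $\varrho$ as in (2.6). Hence, for some constant $a$,

$$\tilde r\ge-2a^2(\tilde d^{-4}+\kappa)\,\tilde g .$$

The function $p(t)=t^{-1}+at^{-2}+a\sqrt\kappa$ satisfies $p'+p^2\ge a^2(t^{-4}+\kappa)$. Riccati comparison along shortest geodesics to $\{w=\eta\}$ therefore gives $\tilde\Delta\tilde d\le2p(\tilde d)$, in the barrier sense.

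Choose $b>2a$ with $b(b-2a)\ge C_1$, and put

$$G(t)=\int_t^\infty\xi^{-2}\exp\big(3a/\xi-b\sqrt\kappa\,\xi\big)\,d\xi .$$

Since $|G'|\ge b\sqrt\kappa\,G$,

$$G''+2pG'=\big(at^{-2}+(b-2a)\sqrt\kappa\big)|G'|\ge at^{-2}|G'|+C_1\kappa G.$$

By the gradient bound, $\varphi\ge\eta/2$ on $\{\tilde d\le c_1\}$, for some $c_1>0$. Define $\delta$ by $\delta G(c_1)=\eta/2$. On $\{\tilde d\ge c_1\}$, the function $\theta=\varphi-\delta G(\tilde d)$ is bounded and Lipschitz, is non-negative on the boundary, and satisfies

$$\tilde\Delta\theta\le C_1\kappa\theta-\delta a\,\tilde d^{-2}|G'(\tilde d)|.$$

Suppose $\inf\theta<0$. On $\{\theta<\frac12\inf\theta\}$ the function $\tilde d$ is bounded, so $\tilde\Delta\theta$ is at most a negative constant there. This set contains a ball of fixed small radius $r_o$ about any point $x$ with $\theta(x)<\inf\theta+\mu$, $\mu$ small. On this ball, $\theta+\mu r_o^{-2}\mathrm{dist}(x,\cdot)^2$ has an interior minimum. For $\mu$ small its Laplacian is negative, a contradiction.

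Thus $\theta\ge0$. Since $G(t)\ge e^{-2b\sqrt\kappa t}/2t$ and $\varphi\le2w$, (2.7) follows. ∎

## 3. Asymptotically Flat Ends.

This section proves Theorem E. Constants may now depend on the solution. Since $N$ is not flat and $\kappa=0$, Lemma 2.2 shows that $d<\infty$. By Proposition 2.3, $w>0$ and $1/w\le C(1+d)$. So where $w$ is small, Lemma 2.1 applies with $\varrho=c/w$ and gives

$$|D^kw|\le C_kw^{k+1},\qquad|D^kz|\le C_kw^{k+3}. \tag{3.1}$$

Rescale so that $\alpha=1$, and let $U=\{w<\eta_1\}$, with $\eta_1$ small. On $U$ we have $s=0$ and

$$\Delta z=y+z*z,\qquad y=vz+\mathring D^2w,\qquad\Delta w=-\tfrac14|z|^2. \tag{3.2}$$

Hence $y=O(w^5)$, and by (2.8),

$$\tilde r=2\,d\varphi\otimes d\varphi+O(w^5)=O(w^4), \tag{3.3}$$

with corresponding bounds on derivatives.

**§3.1.** We first construct a weight which dominates the curvature of $\tilde g$, and a harmonic substitute for $w$.

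**Lemma 3.1.** *If $\eta_1$ is small, there are a locally Lipschitz function $f$ and a $\tilde g$-harmonic function $h$ on $U$ such that, with respect to $\tilde g$,*

$$\tilde\Delta f\ge10\,(|\tilde r|+|\nabla f|^2)\ \text{ weakly},\qquad|\nabla f|\le Cw^3, \tag{3.4}$$

$$\tfrac12\varphi\le h\le\varphi,\qquad\int_{\{h<t\}}|\nabla h|^2\le Ct . \tag{3.5}$$

*Proof.* Using the metric $g$, put

$$e=\sum_{j=1}^3|D^jw|^2+\sum_{j=0}^2|D^jz|^2,\qquad q=\sum_{j=0}^2|D^jw|^2+|z|^2+|Dz|^2.$$

Below, $o(\cdot)$ refers to $w\to0$. Commuting derivatives in (3.2) gives $\Delta D^jw=O(e)$ for $j\le2$, and $\Delta D^jz=D^jz+D^j\mathring D^2w+o(\sqrt e)$ for $j\le1$. For these $j$,

$$\Delta|D^jw|^2=2|D^{j+1}w|^2+o(e),$$
$$\Delta|D^jz|^2\ge2|D^{j+1}z|^2+|D^jz|^2-|D^{j+2}w|^2-o(e).$$

Also $|\nabla q|=o(\sqrt e)$, and $\tilde\Delta=v^{-2}(\Delta+\langle\nabla\log v,\nabla\cdot\rangle)$. Summing, $\tilde\Delta q\ge e/2$ on $U$.

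Similarly $\Delta y=vy+O(e)$ and $|Dy|\le C\sqrt e$. By Kato's inequality, $\tilde\Delta|y|\ge\frac12|y|-Ce$ weakly. By (2.8), $|\tilde r|\le C(|y|+e)$. So $f=A_1|y|+A_2q$ satisfies (3.4), if we choose first $A_1$ large, then $A_2$ large, and then $\eta_1$ small.

Next let $\mu=-\tilde\Delta\varphi=|z|^2/4v^3$. We may assume $\mu\le\tilde\Delta q$ and $q\le\varphi$. Solve $-\tilde\Delta G_k=\mu$, with zero boundary values, on a smooth compact exhaustion of $U$. The function $(\varphi-q)/2$ is a non-negative supersolution, so $G_k$ increases to a solution $G$ with $0\le G\le\varphi/2$. Put $h=\varphi-G$.

Testing with $\min(G_k,t)$ and passing to the limit gives $\int_{\{G<t\}}|\nabla G|^2\le t\int\mu$. Since $\{h<t\}\subset\{G<t\}\cap\{w<2t\}$, (3.5) follows from (0.5). ∎

*In the rest of §3.1 and in §3.2, all quantities refer to $\tilde g$, and we drop the tilde.* Put $\psi=|\nabla h|$, and fix $t_o\le\eta_1/4$, so that $\{h\le t_o\}$ is closed in $N$. Interior estimates on balls of radius $c/w$ give, on this set,

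$$|D^kh|\le C_kh^{k+1},\qquad|D^kR|\le C_kh^{k+4}. \tag{3.6}$$

Let $W$ be any union of components of $\{h<t_o\}$ with $\inf_Wh=0$. For $0<t<t_o$ the level $\Sigma_t=W\cap\{h=t\}$ is non-empty, since $N$ is connected. For almost every $t$ it is a complete oriented surface, which may be non-compact and disconnected.

Let $\nu=\nabla h/\psi$, and let $A=-\psi^{-1}D^2h|_{T\Sigma_t}$ be the second fundamental form. Its trace is $H=\psi_\nu/\psi$. Let $K$ be the Gauss curvature of $\Sigma_t$ and $\nabla^T$ its gradient. Define

$$F(t)=\int_{\Sigma_t}\psi^2,\qquad P(t)=\int_{\Sigma_t}\psi(H+f_\nu),\qquad J(t)=\int_{\Sigma_t}\psi f_\nu,$$

$$Q=|A|^2+Hf_\nu+\tfrac12|\nabla^T\log\psi|^2+4(|r|+|\nabla f|^2).$$

We have $|A|^2=\frac12H^2+|\mathring A|^2$, and the Gauss equation gives $|A|^2\ge H^2-2K-2|r|$. Hence

$$Q\ge\tfrac12(H+f_\nu)^2+|\mathring A|^2+\tfrac12|\nabla^T\log\psi|^2+3(|r|+|\nabla f|^2), \tag{3.7}$$

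$$Q\ge(H+\tfrac12f_\nu)^2+f_\nu^2-2K. \tag{3.8}$$

By (3.4)-(3.6) and the coarea formula,

$$\int_0^tF\le Ct^3,\qquad\int_0^t|J|\le Ct^4. \tag{3.9}$$

**Lemma 3.2.** *In the sense of distributions on $(0,t_o)$,*

$$F'=P-J,\qquad P'\ge\int_{\Sigma_t}Q. \tag{3.10}$$

*Taking $F$ continuous and $P$ left continuous, we have $F\le Ct^2$ for small $t$, and*

$$0\le P(t)\le t^{-2}\int_0^{3t}F+Ct^3\le Ct. \tag{3.11}$$

*Proof.* Let $\zeta\ge0$ be a test function on $(0,t_o)$. Let $\phi_L$ be compactly supported cutoffs on $N$, increasing to 1, with $|\nabla\phi_L|\le C/L$. Since $\psi\in L^2$, the Bochner formula tested with $(\zeta(h)\phi_L)^2$ shows that $D^2h\in L^2$ on each slab $\{t_1\le h\le t_2\}$. Integrating $\mathrm{div}(\psi\nabla h)=\psi^2H$ against $\zeta(h)\phi_L$ and letting $L\to\infty$ gives $F'=P-J$.

For $\delta>0$ put

$$\Psi=\sqrt{\psi^2+\delta^2}-\delta,\qquad\lambda=\frac{\psi^2}{\sqrt{\psi^2+\delta^2}},\qquad Y=\nabla\Psi+\Psi\nabla f.$$

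Then $\Psi\ge\lambda/2$. Where $\psi>0$ we have $\nabla\Psi=\lambda\nabla\log\psi$ and

$$|D^2h|^2-|\nabla\psi|^2=\psi^2(|A|^2+|\nabla^T\log\psi|^2).$$

The Bochner formula and (3.4) thus give $\mathrm{div}\,Y\ge\lambda Q$ weakly, where the right side is read as 0 if $\psi=0$.

On slabs, $|Y|\le\delta^{-1}(\psi|D^2h|+C\psi^2)$ is integrable. So we may test with $\zeta(h)\phi_L$ and let $L\to\infty$, obtaining

$$-\int\zeta'(h)\langle Y,\nabla h\rangle\ge\int\zeta(h)\lambda Q .$$

Now $|\langle Y,\nabla h\rangle|\le\psi|D^2h|+C\psi^2$ for all $\delta$, and $Q\ge0$. Letting $\delta\to0$ gives (3.10).

As $P$ is non-decreasing, $F(0+)$ exists, and it vanishes by (3.9). Hence $F(t)=\int_0^tP+O(t^4)$. Since $F\ge0$, this forces $P\ge0$. Then $tP(t)\le F(t')+Ct^4$ for $t'\in[2t,3t]$. Averaging over $t'$ gives (3.11), and so $F\le Ct^2$. ∎

**Lemma 3.3.** *There is $c_o>0$ such that for almost every $t$, either $\int_{\Sigma_t}K\le0$ or $\int_{\Sigma_t}Q\ge c_o$.*

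*Proof.* By (3.7), $Q\ge c(|K|+|\nabla^T\log\psi|^2)$. For almost every $t$, the functions $Q$, $\psi$ and $\psi^2$ are integrable on $\Sigma_t$. Suppose a component $\Sigma$ has $\int_\Sigma K>0$. By the Cohn-Vossen-Huber inequality $\int K\le2\pi\chi$, c.f. [Hu2], $\Sigma$ is a sphere or a plane. If $\int_\Sigma|K|\ge\pi$, we are done.

Otherwise $\Sigma$ is a plane. Huber's inequality [Hu1] for discs,

$$\mathrm{length}^2\ge2\Big(2\pi-\int K^+\Big)\mathrm{area},$$

then yields the Sobolev inequality $2\pi\int\phi^2\le(\int|\nabla^T\phi|)^2$. By completeness this holds for all $\phi\in L^{1,1}(\Sigma)$. Taking $\phi=\psi$ and using the Cauchy-Schwarz inequality gives $\int_\Sigma|\nabla^T\log\psi|^2\ge2\pi$. ∎

**Proposition 3.4.** *The number $\beta=\limsup\psi/h^2$, taken as $h\to0$ in $W$, is positive.*

*Proof.* Suppose $\beta=0$. Then $\int_0^tF=o(t^3)$, so $P=o(t)$ by (3.11). By (3.7) and (3.10), $P'\ge P^2/2F$. So $P^2/F$ is not bounded away from 0 near $t=0$, and there is a $t_1$ at which

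$$F>0,\qquad P^2<\tfrac13c_oF. \tag{3.12}$$

We claim that almost everywhere on the set where (3.12) holds,

$$\int_{\Sigma_t}Q\ge\frac{P(P-J)+J^2}{F}. \tag{3.13}$$

If $\int K\le0$, then (3.8) gives $\int Q\ge((P-J/2)^2+J^2)/F$, which implies (3.13). Otherwise $\int Q\ge c_o>3P^2/F$, while $\int Q\ge3J^2/F$ by (3.7). The average of these two inequalities implies (3.13).

Let $(t_*,t_1]$ be the maximal interval on which (3.12) holds. By (3.10) and (3.13),

$$(P/F)'\ge(J/F)^2$$

on this interval. Since $P\ge0$, it follows that $P/F$ is bounded and $J/F\in L^2$ there. Thus $(\log F)'=(P-J)/F$ is integrable, and $F(t_*+)>0$. Since $F(0+)=0$, we must have $t_*>0$.

However, $P^2/F=P\cdot(P/F)$ is non-decreasing on the interval. As $P$ is monotone and $F$ is continuous, (3.12) then holds at $t_*$ and slightly below it. This contradicts maximality. ∎

**§3.2.** We now find a round level sphere and follow it to infinity. Let $\Sigma$ be a component of $\Sigma_t$ which is a sphere without critical points, and write $\int_\Sigma\psi=4\pi m$. Call $\Sigma$ *$\delta$-round, of mass $m$*, if

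$$|mt^{-2}\psi-1|+|mt^{-1}A-g_\Sigma|\le\delta\quad\text{on }\Sigma .$$

**Lemma 3.5.** *There are $\delta_i$-round spheres in $W$, at levels $t_i\to0$, with $\delta_i\to0$ and masses tending to $1/\beta$.*

*Proof.* Choose $x_i$ with $t_i=h(x_i)\to0$ and $\psi/h^2(x_i)\to\beta$. Replace $g$ by $t_i^2g$ and $h$ by $h/t_i$. By (3.6), on a ball of fixed radius in the tangent space, a subsequence converges smoothly to a flat metric and a positive harmonic function. The limit satisfies $\psi\le\beta h^2$, with equality at the center. In flat space,

$$\Delta\psi^{1/2}=\tfrac12\psi^{1/2}\big(|\mathring A|^2+\tfrac12|\nabla^T\log\psi|^2\big).$$

The strong maximum principle for $\psi^{1/2}-\beta^{1/2}h$ gives $\psi\equiv\beta h^2$ and $\mathring A=0$. Hence $A=\beta h\,g_\Sigma$.

The same argument now applies at any sequence of points within a fixed small rescaled distance of $x_i$. By iteration it applies at any bounded distance. So $\psi\to\beta$, $A-\beta g_\Sigma\to0$ and $K\to\beta^2$ on each intrinsic ball of fixed radius about $x_i$ in its level set. By Myers' theorem, the component through $x_i$ is compact and of bounded diameter, and being orientable it is a sphere. By Gauss-Bonnet its area tends to $4\pi/\beta^2$, so its mass tends to $1/\beta$. ∎

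**Lemma 3.6.** *If $t$ is small, then every $\frac1{10}$-round sphere in $\Sigma_t$ with mass in $[\frac1{2\beta},\frac2\beta]$ is $\frac1{20}$-round.*

*Proof.* Let

$$\mathcal D(t)=\int_{\Sigma_t}(H+f_\nu-2\psi/t)^2+|\mathring A|^2+|\nabla^T\log\psi|^2 .$$

By (3.7) and (3.10), $P'\ge\frac12\mathcal D+2P/t-2F/t^2$. Therefore

$$\Big(\frac Pt-\frac F{t^2}\Big)'\ge\frac{\mathcal D}{2t}+\frac J{t^2}.$$

The bracket is bounded near 0, and $J/t^2$ is integrable by (3.9). Hence

$$\int_0\mathcal D(t)\,\frac{dt}t<\infty. \tag{3.14}$$

Take spheres as in the statement, at levels $t_i\to0$, and rescale as before. Their Gauss curvatures lie between positive constants. So their diameters are bounded and, by Klingenberg's estimate, they do not collapse. The gradient flow of $h$ gives embedded collars of fixed width, which subconverge smoothly by (3.6).

The limit is flat. The integral $\mathcal D$ is scale-invariant and the rescaled $\nabla f$ tends to 0. So (3.14) shows that on the limit sphere $\{h=1\}$, $\psi$ is constant and $A=\psi g_\Sigma$. Then $\psi^2\cdot\mathrm{area}=4\pi$ and $\psi\cdot\mathrm{area}=4\pi m$. Thus $\psi=1/m$, and the limit is $0$-round. ∎

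**Proof of Theorem E.**

Take a sphere from Lemma 3.5 with $i$ large, and move it by the flow of $-\nabla h/\psi^2$. Its mass $m$ is constant, since $h$ is harmonic. By Lemma 3.6 and continuity it remains $\frac1{20}$-round. The flow therefore continues through all levels in $(0,t_i]$, and sweeps out an end $E\cong S^2\times(0,t_i]$ of $N$.

On $E$, $|\nabla(1/h)|$ is comparable to 1. The level $\{h=t\}$ has diameter comparable to $t^{-1}$ and area comparable to $t^{-2}$. So $1/h$ is comparable to the distance from a base point. Thus $(E,\tilde g)$ has Euclidean volume growth and, by (3.6), quartic curvature decay.

By [BKN, Thm. 1.1], an end with Euclidean volume growth and faster than quadratic power decay of curvature is asymptotically locally Euclidean of some positive order. As $E$ is simply connected, it has a chart $\mathbb R^3\setminus B$, which may be taken harmonic [Ba, Thm. 3.1]. In this chart,

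$$\tilde g^{ab}\partial_a\partial_b\tilde g_{ij}=-2\tilde r_{ij}+O(|\partial\tilde g|^2).$$

Iterating the decay estimates for the Euclidean Laplacian $\Delta_o$ gives $\tilde g_{ij}=\delta_{ij}+c_{ij}|x|^{-1}+O(|x|^{-1-\mu})$ for some $\mu>0$. The harmonic gauge condition forces $c_{ij}=\frac12(\mathrm{tr}\,c)\delta_{ij}$, so $c=0$. One more iteration allows any $\mu<1$.

Since $\tilde\Delta\varphi=O(|x|^{-6})$, we obtain

$$\varphi=m_E|x|^{-1}+O(|x|^{-2}),$$

and $m_E>0$ because $\varphi\ge h$. By (3.3),

$$\Delta_o\tilde g_{ij}=-4m_E^2x_ix_j|x|^{-6}+O(|x|^{-5}).$$

The leading term contains no spherical harmonic of degree 1, so no logarithm arises, and $\tilde g_{ij}=\delta_{ij}+O(|x|^{-2})$. Schauder estimates give the derivative bounds. As $g=e^{2\varphi}\tilde g$ and $\omega=\omega_*e^{-\varphi}$, this proves (0.3) and (0.6) on $E$.

Each end obtained in this way has $m\ge c>0$, by (3.6), and contributes $4\pi mt$ to the integral in (3.5) for small $t$. So there are only finitely many. For small $t$, each meets $\{h<t\}$ in one component. If $\inf h=0$ on the union of the other components, we could take this union for $W$ and obtain a further end. Hence $\omega$ is bounded away from $\omega_*$ outside these ends. ∎

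## 4. Comparison Metrics.

We now prove the upper bounds, following the models of [An1, §6]. Write $V=V(M)>0$. The first lemma is the Cheeger-Gromov collapse [CG] with boundary values.

**Lemma 4.1.** *Let $Y$ be a compact graph manifold. Near $\partial Y$, prescribe flat product collars or hyperbolic cusp collars, with total boundary area $a>0$. These extend to a metric on $Y$ with $|R|\le C$ and volume at most $Ca$, where $C$ is universal.*

*Proof.* Cut $Y$ into circle bundles over surfaces with boundary. Give each a locally product metric, with $|R|\le1$, product collars and very short fibers.

It remains to join pairs of flat tori, of areas $a_0$ and $a_1$, by metrics $dt^2+h_t$. Shrink the first by a factor $e^{-2t}$ for a long time $L$, change it slowly to $e^{-2L}$ times the second, and expand again. The curvature is universally bounded, and the volume is at most $C(a_0+a_1)$ for $L$ large. ∎

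**Proposition 4.2.** *In case (I) of Theorem D, $\inf I_\varepsilon^-=|\sigma(M)|$. In general, for $\varepsilon$ small,*

$$\varepsilon\mathcal Z^2(g_\varepsilon)\le\inf I_\varepsilon^--|\sigma(M)|\le C\varepsilon^{1/2}. \tag{4.1}$$

*Proof.* The first inequality holds for all $\varepsilon$, by (B2). The case of hyperbolic $M$ follows from (1.1).

Suppose $M$ has no closed hyperbolic factor. Each prime factor then has a non-empty graph manifold part, after thickening its tori if necessary. Perform the connected sums within these parts. Then $M$ is the union of a graph manifold and the cores of cusped hyperbolic manifolds of total volume $V$. Truncate the cusps at area $a\to0$ and apply Lemma 4.1. The resulting metrics have $I_\varepsilon^-\to6V^{2/3}=|\sigma(M)|$.

In general write $M=M_1\#\cdots\#M_k\#M'$, where the $M_i$ are closed hyperbolic and $M'$, possibly $S^3$, has no such factor. Give $\mathbb R^3$ a metric with $s\ge0$ which is Schwarzschild of mass 1 near infinity. Give $\mathbb R^2\times S^1$ a product metric with $s\ge0$ and a flat cylindrical end. Both have $s>0$ somewhere. The connected sum construction of [GL], which is local near points with $s>0$, gives a metric with $s\ge0$ and the same ends on

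$$(\#_1^k\mathbb R^3)\,\#\,(\mathbb R^2\times S^1).$$

Truncate the ends, at area radius $t_1$ in the Schwarzschild case, and scale lengths by $\delta$.

Remove a fibered solid torus from the graph manifold part of $M'$, and attach the remainder to the toral boundary, matching meridians. Truncate the cusps of its hyperbolic pieces at area $\delta^2$. By Lemma 4.1, its graph manifold part has a metric of bounded curvature and volume $O(\delta^2)$.

Attach each $M_i$, minus a ball, to a spherical boundary, using the metric

$$\Theta^{-1}dt^2+t^2g_{S^2},\qquad\Theta=1+t^2\chi_1(t/\delta)-\frac{2\delta}{t}\chi_2(t),\qquad t_1\delta\le t\le2t_2 .$$

Here $t_2$ is small and fixed, $\chi_1$ increases from 0 to 1 on $[t_1,2t_1]$, and $\chi_2$ decreases from 1 to 0 on $[t_2,2t_2]$. The scalar curvature $2(1-\Theta-t\Theta')/t^2$ is bounded, and equals $-6+O(\delta)$ for $t\ge2t_1\delta$. Also $|z|\le C\delta t^{-3}$, and the volume differs from the hyperbolic volume by $O(\delta)$.

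The resulting metric on $M$ has volume $V+O(\delta)$, $\int(s^-)^2=36V+O(\delta)$, and $\mathcal Z^2=O(\delta^{-1})$. Taking $\delta=\varepsilon^{1/2}$ gives (4.1). ∎

## 5. The Rate of Degeneration.

We first show that almost hyperbolic regions cannot hide volume in their thin parts. Let $N_L(S)$ denote the closed $L$-neighborhood of $S$. The commutator argument below is the classical one of Zassenhaus.

**Lemma 5.1.** *Let $\Omega_i$ be complete oriented 3-manifolds of finite volume, and let $S_i\subset\Omega_i$ be measurable sets on which the injectivity radius tends uniformly to 0. Suppose that uniformly on $N_{10}(S_i)$, the sectional curvature tends to $-1$ and each $D^kR$, $k\ge1$, tends to 0. Then for large $i$,*

$$\mathrm{vol}\,S_i\le C\,\mathrm{vol}\,(N_1(S_i)\setminus S_i).$$

*Proof.* For a geodesic loop $\gamma$ at $x$, of length $L$ and holonomy angle $\vartheta\in[0,\pi]$, put $\|\gamma\|_x=(L^2+\vartheta^2)^{1/2}$. Let $\iota(x)=\log\min\|\gamma\|_x$, the minimum being over non-constant loops.

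Take any $x_i\in S_i$. The pulled back metrics on the 10-balls in $T_{x_i}\Omega_i$ converge smoothly to a ball in $\mathbb H^3$. Short loops at nearby points correspond to local deck transformations. These have no fixed points, and so, by the center of mass construction, no finite orbits of small diameter. The pigeonhole principle, applied to the rotational parts of powers of a shortest loop, then gives $\iota(x_i)\to-\infty$.

Let $\gamma_i$ realize $\iota(x_i)$. In a subsequence, $(\gamma_i-\mathrm{id})/\|\gamma_i\|_{x_i}$ converges to a Killing field $\xi\ne0$. Uniformly on the unit ball,

$$\frac{\|\gamma_i\|_y}{\|\gamma_i\|_{x_i}}\to\|\xi\|_y=\big(|\xi|^2+\tfrac14|\mathrm{curl}\,\xi|^2\big)^{1/2}(y).$$

If $\gamma_i'$ realizes $\iota(y_i)$, with $y_i$ in the unit ball, it gives a Killing field $\xi'$ in the same way. The commutator of $\gamma_i$ and $\gamma_i'$ has norm $O(\|\gamma_i\|\|\gamma_i'\|)$, and so is trivial by minimality. Hence $[\xi,\xi']=0$, so that $\xi'$ is a complex multiple of $\xi$ in $\mathfrak{sl}_2\mathbb C$.

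Up to an additive constant, $\log\|\xi\|$ is a Busemann function if $\xi$ is parabolic. Otherwise it is $\frac12\log\cosh2t$, where $t$ is the distance to the axis. The same function results from $\xi'$. Minimality at $x_i$ and at $y_i$ now shows that $\iota-\iota(x_i)\to\log\|\xi\|$, uniformly on the unit ball.

In both cases $\Delta\log\|\xi\|\ge2$ and $|\nabla\log\|\xi\||\le1$. So for large $i$ and every $x\in S_i$, the function $\upsilon\mapsto\iota(\exp_x\upsilon)-\iota(x)$ on the unit tangent sphere is bounded by 2, and has mean at least a universal $c>0$.

Integrate this function over all unit vectors based in $S_i$. Reversing unit geodesic segments preserves Liouville measure, so the segments with both ends in $S_i$ contribute 0. The others end in $N_1(S_i)\setminus S_i$. Thus $c\,\mathrm{vol}\,S_i\le2\,\mathrm{vol}(N_1(S_i)\setminus S_i)$. ∎

**Proposition 5.2.** *Suppose some sequence of minimizing pairs, with $\varepsilon\to0$, satisfies $\varepsilon\mathcal Z^2(g_\varepsilon)/\ell\to0$. Then $M$ is as in case (I) of Theorem D.*

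*Proof.* **Step 1.** *Almost all of the volume converges to hyperbolic manifolds.* Since $\int\tau^2=1$,

$$\int_{\Omega_\varepsilon}w\le\int_{\Omega_\varepsilon}(1-v^2)=1-T^{-2}\le C\varepsilon\mathcal Z^2(g_\varepsilon). \tag{5.1}$$

By (B3), $\ell^{-2}g_\varepsilon$ satisfies (2.5) with a fixed $\Lambda$. In the original scale, Proposition 2.3 reads

$$w\ge c\,\ell(\ell+d)^{-1}e^{-Cd}.$$

With (5.1), this gives $\mathrm{vol}\{d\le L\}\to0$ for each $L$. Using also (4.1), the set

$$\mathcal G=\{d\ge L_\varepsilon,\ w\le\varepsilon^{1/4}\}$$

has volume tending to 1, provided $L_\varepsilon\to\infty$ slowly enough.

On $\{d\ge1\}$, Lemma 2.1 gives $|D^kw|+|D^kz|\le C_k(w+\varepsilon)$. In particular $\log(w+\varepsilon)$ has bounded gradient there. So $w$, $z$ and all their derivatives tend to 0 uniformly on $N_L(\mathcal G)$, for each $L$. Multiply the metric by $\sigma T/6$. Then the curvature tends to $-1$ on these sets, and by (1.1) the total volume tends to $V$.

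Passing to subsequences, successively choose mutually divergent sequences $x^j_\varepsilon\in\mathcal G$ with injectivity radius bounded below. Each gives a complete hyperbolic limit $X_j$, and $\sum\mathrm{vol}X_j\le V$. So the process stops after finitely many steps.

Let $L'_\varepsilon\to\infty$ so slowly that $\mathrm{vol}\,B_{x^j_\varepsilon}(L'_\varepsilon)\to\mathrm{vol}X_j$, and let $S$ be the complement of these balls in $\mathcal G$. By maximality, Lemma 5.1 applies to $S$. The set $N_1(S)\setminus S$ lies in the union of $\Omega_\varepsilon\setminus\mathcal G$ and the outer unit annuli of the balls, so its volume tends to 0. Hence $\mathrm{vol}\,S\to0$, and

$$\sum\mathrm{vol}X_j=V. \tag{5.2}$$

If some $X_j$ is closed, it embeds in $M$ by (B2), and $M$ is hyperbolic. So assume all the $X_j$ have cusps.

**Step 2.** *The complement is a graph manifold.* Truncate the $X_j$ along horospherical tori of total area $\delta$. By (B2) and smooth convergence, these cores embed disjointly and isometrically in a metric on $M$ with volume at most $V+\delta$ and $\int(s^-)^2\le36V+\delta$. By (5.2), their complement $Y$ satisfies

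$$\mathrm{vol}\,Y+\int_Y(s^-)^2\le C\delta .$$

Double $Y$, inserting collars of bounded curvature and volume $O(\delta)$. Each component of the double has $\mathcal S^2_-\le C\delta^{2/3}$. For $\delta$ small it is a graph manifold, by (B5).

Let $Y_a$ be the prime factors of the components of $Y$. Each is closed, or a solid torus, or irreducible with incompressible toral boundary. A hyperbolic piece of some $Y_a$ would be a hyperbolic piece of the double. So all the $Y_a$ are graph manifolds.

Cutting $M$ along the corresponding spheres and capping off gives a closed manifold $M^*$, possibly disconnected, which is the union of the cores and the $Y_a$. The manifold $M$ is the connected sum of the components of $M^*$ and some copies of $S^2\times S^1$. Hence $V(M^*)=V$, where we sum over components.

**Step 3.** *No $Y_a$ is a solid torus.* This is a metric surgery of the kind used in [An2, §2]. Suppose a solid torus is attached along a horospherical torus of area $a$. Give it the metric of a hyperbolic tube with the same flat boundary. The radius $t$ of the tube is fixed by requiring that the meridian have length $2\pi\sinh t$.

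The tube has volume $\frac a2\tanh t$, which is less than the volume $\frac a2$ of the cusp it replaces. Its boundary has mean curvature $2\coth2t$, which exceeds the value 2 for the cusp. By [Mi, Prop. 3.1], a corner with this sign can be smoothed in arbitrarily thin collars, with uniform convergence of the metrics and a uniform lower bound on $s$.

Extend all the other cusps far out, and apply Lemma 4.1 to the other $Y_a$. Then (1.1), applied to each component of $M^*$, gives

$$V(M^*)\le\sum\mathrm{vol}X_j-\tfrac a2(1-\tanh t)<V,$$

a contradiction.

Thus all the tori are incompressible in $M^*$. Each component of $M^*$ is either a closed graph manifold, or is irreducible and contains an incompressible torus. By uniqueness of the prime decomposition, $M$ has no closed hyperbolic factor. ∎

**Proof of Theorem D.**

Part (I) follows from Proposition 4.2 and (B2).

In case (II), Proposition 5.2 gives $\ell\le C\varepsilon\mathcal Z^2(g_\varepsilon)$ for all minimizing pairs with $\varepsilon$ small. With (B3) and (4.1), we obtain

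$$c\,\varepsilon^{1/2}\le\ell\le C\varepsilon\mathcal Z^2(g_\varepsilon)\le C\big(\inf I_\varepsilon^--|\sigma(M)|\big)\le C'\varepsilon^{1/2}.$$

This proves (0.4).

Now let $y_\varepsilon$ be as in (III). If the second hypothesis of (B4) fails, pass to a subsequence and move $y_\varepsilon$ a bounded rescaled distance, to a point where $\rho$ is less than half as large. Since $\rho(y_\varepsilon)/\inf\rho$ is bounded, this can happen only finitely often. These moves affect only the base point and the scale of the limit. So (B4) gives a complete non-flat limit $(N,g,\omega)$ of bounded curvature, with $-1\le\inf\omega<0$.

It remains to verify (0.5). By (2.2) and (5.1), $\int_{\Omega_\varepsilon}|\Delta u|\le C\varepsilon\mathcal Z^2(g_\varepsilon)$. Multiply $\Delta u$ by $\min(\max(u,a),b)-a$ and integrate by parts. This is legitimate because $\Omega_\varepsilon$ is complete, of finite volume, and $\nabla u$ is bounded. For all $a<b$ we obtain

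$$\int_{\{a<u<b\}}|\nabla u|^2\le C\varepsilon^{1/2}(b-a). \tag{5.3}$$

Passing to the metric $\rho(y_\varepsilon)^{-2}g_\varepsilon$ divides the left side of (5.3) by $\rho(y_\varepsilon)$, and multiplies $\mathcal Z^2$ by $\rho(y_\varepsilon)$. By (0.4), the rescaled quantities are at most $C(b-a)$ and $C$ respectively. Since $u\to-\omega$ in $C^1_{loc}$, Fatou's lemma gives (0.5). Theorem E now applies to $N$, which proves (III). ∎

## References

[An1] M. Anderson, Scalar curvature, metric degenerations and the static vacuum Einstein equations on 3-manifolds, II, arXiv:math/0101144.

[An2] M. Anderson, Scalar curvature and the existence of geometric structures on 3-manifolds, I, arXiv:math/0202029.

[An3] M. Anderson, Scalar curvature and the existence of geometric structures on 3-manifolds, II, arXiv:math/0202030.

[An4] M. Anderson, Canonical metrics on 3-manifolds and 4-manifolds, Asian J. Math. 10 (2006).

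[BKN] S. Bando, A. Kasue and H. Nakajima, On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth, Invent. Math. 97 (1989).

[Ba] R. Bartnik, The mass of an asymptotically flat manifold, Comm. Pure Appl. Math. 39 (1986).

[BMOP] L. Benatti, C. Mantegazza, F. Oronzio and A. Pluda, A note on Ricci-pinched three-manifolds, arXiv:2409.05078.

[Ca] G. Carron, Open 3-manifolds with non negative Ricci curvature in a spectral or integral sense, arXiv:2603.01887.

[CG] J. Cheeger and M. Gromov, Collapsing Riemannian manifolds while keeping their curvature bounded, I, J. Diff. Geom. 23 (1986).

[Co] T. Colding, New monotonicity formulas for Ricci curvature and applications, I, Acta Math. 209 (2012).

[GL] M. Gromov and H. B. Lawson, The classification of simply connected manifolds of positive scalar curvature, Ann. of Math. 111 (1980).

[Hu1] A. Huber, On the isoperimetric inequality on surfaces of variable Gaussian curvature, Ann. of Math. 60 (1954).

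[Hu2] A. Huber, On subharmonic functions and differential geometry in the large, Comment. Math. Helv. 32 (1957).

[HK] G. Huisken and T. Körber, Inverse mean curvature flow and Ricci-pinched three-manifolds, J. reine angew. Math. (2024).

[Is] W. Israel, Event horizons in static vacuum space-times, Phys. Rev. 164 (1967).

[KL] B. Kleiner and J. Lott, Notes on Perelman's papers, Geom. Topol. 12 (2008).

[Mi] P. Miao, Positive mass theorem on manifolds admitting corners along a hypersurface, Adv. Theor. Math. Phys. 6 (2002).

[MW] O. Munteanu and J. Wang, Comparison theorems for 3D manifolds with scalar curvature bound, Int. Math. Res. Not. (2023).

[P] G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159; Ricci flow with surgery on three-manifolds, arXiv:math/0303109.

[So] T. Soma, The Gromov invariant of links, Invent. Math. 64 (1981).

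[St] D. Stern, Scalar curvature and harmonic maps to $S^1$, J. Diff. Geom. 122 (2022).
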